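\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\git}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
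\numberwithin{equation}{section}

\begin{document}

\title[Singularities of moduli spaces of modules]{On the singularities of moduli spaces of modules for finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an integral weight of a finite-dimensional algebra. We show that one of two things happens. Either the moduli space of every $\theta$-stable irreducible component is a point or $\PP^1$, or there are a $\theta$-stable module $M$ and an integer $r\geq 2$ such that, for every $n$, the moduli space is \'etale locally at $M^{\oplus n}$ the variety of $r$-tuples of $n\times n$ matrices up to simultaneous conjugation. Hence the moduli spaces of the $\theta$-stable components are all smooth only if they are all points or projective lines. This extends a theorem of Chindris from tilted algebras to all algebras, one weight at a time. We determine exactly which local properties can replace smoothness in this criterion, and we answer a question of Carroll and Chindris on strictly wild algebras.
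\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All algebras under study are bound quiver algebras $A=kQ/I$ over an algebraically closed field $k$ of characteristic zero, and all modules are finite-dimensional left modules. Varieties are reduced, but they may be reducible.

Call an irreducible component $C\subseteq\module(A,\dd)$ \emph{$\theta$-stable} if it contains a $\theta$-stable module. Chindris \cite[Theorem 1.1]{Chi} proved that four conditions on a tilted algebra are equivalent: it is tame; the field of rational invariants of each indecomposable component is $k$ or $k(x)$; the moduli spaces $\M(C)^{ss}_\theta$ of all stable components are points or projective lines; these moduli spaces are all smooth. The singular moduli spaces in his proof are imported from a wild quiver by a tilting functor. An arbitrary algebra offers no such quiver, and tameness is no longer the right condition, since there is a wild algebra whose moduli spaces are all projective spaces \cite[Theorem 2]{CC}. We show that the geometric conditions nevertheless remain equivalent, for every algebra and for each weight separately.

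\begin{theorem}\label{main-thm}
Let $A$ be an algebra and $\theta$ an integral weight of $A$. If one of the following conditions holds for all $\theta$-stable irreducible components $C\subseteq \module(A,\dd)$, in all dimension vectors $\dd$, then so do the others:
\begin{enumerate}
\item $\dim \M(C)^{ss}_\theta\leq 1$;
\item $k(C)^{\GL(\dd)}\simeq k$ or $k(x)$;
\item $\M(C)^{ss}_\theta$ is a point or $\PP^1$;
\item $\M(C)^{ss}_\theta$ is smooth;
\item $\M(C)^{ss}_\theta$ is a local complete intersection;
\item $\M(C)^{ss}_\theta$ has only finite quotient singularities.
\end{enumerate}
\end{theorem}

The main point is that each of (4), (5) and (6) forces (3). This follows from our principal result, which finds the same singularities for every algebra and weight violating (3). Let $\V_{r,n}=\Mat_n^r\git\GL_n$ be the variety of $r$-tuples of $n\times n$ matrices up to simultaneous conjugation. Two pointed varieties are \emph{\'etale equivalent} if they have a common \'etale neighborhood.

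\begin{theorem}\label{local-thm}
Assume that $\M(C)^{ss}_\theta$ is neither a point nor $\PP^1$ for some $\theta$-stable irreducible component $C$. Then there are a $\theta$-stable module $M$ and an integer $r\geq2$ such that, for every $n\geq1$,
\[
\bigl(\M(A,n\ddim M)^{ss}_\theta,\ [M^{\oplus n}]\bigr)\quad\text{is \'etale equivalent to}\quad(\V_{r,n},0).
\]
The unique irreducible component of $\M(A,n\ddim M)^{ss}_\theta$ through $[M^{\oplus n}]$ is $\M(C_n)^{ss}_\theta$ for a $\theta$-stable irreducible component $C_n$. It has dimension $1+(r-1)n^2$.
\end{theorem}

Nothing is assumed about the relations of $A$, and the module $M$ may have obstructed deformations. The theorem is sharp in the following sense. By a \emph{local property} we mean a property of pointed varieties that is invariant under \'etale equivalence.

\begin{proposition}\label{sharp-prop}
For a local property $\mathcal P$, the following are equivalent:
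\begin{enumerate}
\item for every $A$ and $\theta$, if the moduli spaces of all $\theta$-stable irreducible components have $\mathcal P$ at every point, then each of them is a point or $\PP^1$;
\item for every $r\geq 2$, the property $\mathcal P$ fails at some point of some $\V_{r,n}$.
\end{enumerate}
\end{proposition}

Carroll and Chindris asked whether every strictly wild algebra has a singular moduli space of modules \cite[Remark 3]{CC}. Theorem \ref{main-thm} says exactly when a stable component with singular moduli space exists. The second part below shows that strict wildness is not enough.

\begin{proposition}\label{type-prop}
\begin{enumerate}
\item A tame algebra satisfies the conditions of Theorem \ref{main-thm} for every $\theta$. The four conditions of \cite[Theorem 1.1]{Chi} are equivalent for every strongly simply connected algebra.
\item There is a strictly wild algebra that satisfies the conditions of Theorem \ref{main-thm} for every $\theta$, and whose non-empty moduli spaces $\M(A,\dd)^{ss}_\theta$ are all projective spaces.
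\end{enumerate}
\end{proposition}

Singular moduli spaces were previously found for wild quivers by Domokos \cite{Dom}, and for wild quasi-tilted and strongly simply connected algebras by reduction to known cases (see \cite{Chi} and \cite[Remark 3]{CC}). For Schur-tame algebras, $\M(C)^{ss}_\theta$ is a point or a rational curve \cite[Proposition 12]{CC}; the smoothness of these curves is listed as unknown in \cite{CK}. It has been established for tame quasi-tilted algebras \cite{Chi,Bob}, special biserial algebras \cite{CCKW}, skewed-gentle algebras \cite{Gil1}, and strongly simply connected algebras of polynomial growth \cite{Gil2}. These papers also describe components without stable points, which we do not consider.

We work with the general presentations of Derksen and Fei \cite{DF}, and with incidence varieties in the style of Schofield \cite{Sch}. Mousavand and Paquette \cite{MP} recently used quotients of general presentations to produce infinite families of stable modules. Here the weight is prescribed, and we must control all direct powers of a stable quotient at once. For this we use a fixed point argument of Koll\'ar and Szab\'o \cite{KS}.

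Section \ref{back-sec} collects background material. In Section \ref{quot-sec}, we study stable quotients of general presentations and construct the module $M$. Theorem \ref{local-thm} is proved in Section \ref{local-sec}, and the remaining results in Section \ref{appl-sec}.

\section{Background on moduli spaces and presentations}\label{back-sec}

\subsection{Moduli spaces of modules}
We write $\theta(N)$ for $\theta(\ddim N)$, and $\rho$ for the weight with $\rho(N)=\dim_k N$. Let $\T_\theta$ be the class of modules all of whose quotients $N$ have $\theta(N)\geq0$, and $\F_\theta$ the class of modules all of whose submodules $N$ have $\theta(N)\leq0$. The $\theta$-semi-stable modules are those in $\T_\theta\cap\F_\theta$. They form an abelian category whose simple objects are the $\theta$-stable modules.

We abbreviate King's projective varieties \cite{K} to $\M(A,\dd)$ and $\M(C)$. The point $[N]$ defined by a semi-stable module records its stable composition factors. We view it as an element of the free commutative monoid on the isomorphism classes of stable modules, ordered in the natural way. Addition is given by morphisms of varieties. The variety $\M(C)$ is closed in $\M(A,\dd)$, and a direct sum of stable modules lies in $C$ if its class lies in $\M(C)$. If $C$ is $\theta$-stable, then its stable locus has a geometric quotient $\M(C)^s$, which is open in $\M(C)$. In this case
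\[
k(\M(C))=k(C)^{\GL(\dd)}\qquad\text{and}\qquad\dim\M(C)=\dim C-\dim\GL(\dd)+1.
\]

Let $X\in\T_\theta$. A quotient of $X$ is semi-stable as soon as $\theta$ vanishes on it, and the image of a map from $X$ to a semi-stable module is semi-stable. Hence $X$ has a largest semi-stable quotient $T(X)$. It has finitely many stable quotients $M_i$ up to isomorphism, and the natural map
\begin{equation}\label{top-eq}
X\longrightarrow\textstyle\bigoplus_i M_i^{\,e_i},\qquad e_i=\dim\Hom_A(X,M_i),
\end{equation}
is onto. If $X'\to X\to X''\to0$ is exact with terms in $\T_\theta$, then the image of $X'$ in $T(X)$ is a quotient of $T(X')$, and its cokernel is a quotient of $T(X'')$. Thus
\begin{equation}\label{subadd-eq}
[T(X)]\leq[T(X')]+[T(X'')].
\end{equation}

\subsection{Projective presentations}
A \emph{presentation space} is a vector space $H=\Hom_A(P_1,P_0)$ with $P_0,P_1$ projective. Its \emph{weight} is
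$\sigma(N)=\dim\Hom_A(P_0,N)-\dim\Hom_A(P_1,N)$. Every integral weight arises in this way. We put
\[
H_m=\Hom_A(P_1\otimes k^m,P_0\otimes k^m)=H\otimes\Mat_m .
\]
This space has weight $m\sigma$, and $\GL_m$ acts on it by conjugation. For $f\in H$, let $\Cok(f)$ be the cokernel of $f$, and let $K(f)$ be the kernel of $\nu f$, where $\nu$ is the Nakayama functor. The map $\Hom_A(f,N)$ has kernel $\Hom_A(\Cok(f),N)$, and its cokernel is dual to $\Hom_A(N,K(f))$.

\begin{theorem}[Fei \cite{Fei}; Asai--Iyama {\cite[Theorem 1.5]{AI}}]\label{fei-thm}
Let $H$ have weight $\sigma$. A module $N$ lies in $\T_\sigma$ if and only if $\Hom_A(N,K(f))=0$ for some $m\geq1$ and $f\in H_m$. It lies in $\F_\sigma$ if and only if $\Hom_A(\Cok(f),N)=0$ for some $m\geq1$ and $f\in H_m$.
\end{theorem}

The references assume that $P_0$ and $P_1$ have no common summand. In general, ``only if'' follows by adding identity maps to $f$, and ``if'' is immediate from the description of $\Hom_A(f,-)$.

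If $H$ and $H'$ have weights $\sigma$ and $\eta$, then
\begin{equation}\label{dual-eq}
\Cok(f)\in\T_\eta\text{ for some }f\in\textstyle\bigcup_mH_m\iff K(h)\in\F_\sigma\text{ for some }h\in\bigcup_mH'_m .
\end{equation}
Indeed, by Theorem \ref{fei-thm}, both sides say that $\Hom_A(\Cok(f),K(h))=0$ for some pair $(f,h)$.

Let $\Gr(P)$ be the projective variety of submodules of a module $P$. Since it is projective, the existence of a quotient of $\Cok(f)$ with a given dimension vector is a closed condition on $f$. Hence
\[
H^\theta=\{f\in H\mid\Cok(f)\in\T_\theta\}
\]
is open. If $f\in H^\theta$, then $f\otimes1\in H_m^\theta$, and we write $T(f)=T(\Cok(f))$.

The module $K(f)$ is dual to the cokernel of $\Hom_A(f,A)$, which is a presentation of weight $-\sigma$ over $A^{op}$. So every statement about quotients of $\Cok(f)$ has a dual about submodules of $K(f)$.

\subsection{Matrix invariants}\label{matrix-sec}
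Let $r\geq2$ and $F=k\langle x_1,\ldots,x_r\rangle$. The variety $\V_{r,n}$ parametrizes the semi-simple $F$-modules of dimension $n$. It is normal and irreducible, of dimension $1+(r-1)n^2$. Scaling the matrices moves any point into any given neighborhood of $0$.

Consider a point $\bigoplus X_i^{m_i}$, where the $X_i$ are distinct simple modules of dimensions $n_i$. By \cite{LP}, it is \'etale equivalent to the origin in the affine quotient for the dimension vector $(m_i)$ of the \emph{local quiver}, which has $\delta_{ij}+(r-1)n_in_j$ arrows from $i$ to $j$.

\begin{lemma}\label{sing-lemma}
Every neighborhood of $0$ in $\V_{r,4}$ contains a point that is neither a local complete intersection point nor a finite quotient singularity.
\end{lemma}

\begin{proof}
Take a sum of two distinct simple modules of dimension $2$. The local model is the product of an affine space with the cone of $a\times a$ matrices of rank at most one, where $a=4(r-1)\geq4$. This cone has codimension $(a-1)^2$, and its ideal is minimally generated by $\binom a2^2>(a-1)^2$ quadrics. So the point is not a local complete intersection point. The cone also has a small projective resolution, namely the total space of $\mathcal O(-1)^{a}$ over $\PP^{a-1}$. Hence no \'etale neighborhood of the point is $\mathbb Q$-factorial, whereas the quotient of a smooth variety by a finite group is.
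\end{proof}

\section{Stable quotients of general presentations}\label{quot-sec}

Fix $A$ and $\theta$. Unless another weight is named, stability refers to $\theta$.

\subsection{Attached components}
Let $H=\Hom_A(P_1,P_0)$ have weight $\sigma$. For a closed irreducible $\GL(\bb)$-invariant subset $C\subseteq\module(A,\bb)$, consider the closed set
\[
\Gamma(H,C)=\{(f,U)\in H\times\Gr(P_0)\mid f(P_1)\subseteq U,\ P_0/U\in C\}.
\]
The pairs consisting of $N\in C$ and a surjection $P_0\to N$ form an open subset of a vector bundle over $C$. This subset is a principal $\GL(\bb)$-bundle over the set of possible $U$. For given $U$, the possible $f$ form the space $\Hom_A(P_1,U)$, of codimension $\dim\Hom_A(P_1,N)$ in $H$. So $\Gamma(H,C)$, if non-empty, is irreducible, and
\begin{equation}\label{dim-eq}
\dim\Gamma(H,C)-\dim H=\sigma(\bb)+\dim C-\dim\GL(\bb).
\end{equation}
We say that a stable irreducible component $C$ is \emph{attached} to $H$ if the projective morphism $\Gamma(H,C)\to H$ is onto. There are finitely many such components, since $\bb\leq\ddim P_0$.

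\begin{lemma}\label{attached-lemma}
Assume that $H^\theta\neq\emptyset$, and let $f\in H$ be general.
\begin{enumerate}
\item Every stable quotient of $\Cok(f)$ lies in a component attached to $H$.
\item Let $C\subseteq\module(A,\bb)$ be attached to $H$. Every quotient $M\in C$ of $\Cok(f)$ is stable, and $\dim\M(C)=\dim\Hom_A(\Cok(f),M)-\sigma(\bb)$.
\item If moreover $\dim\M(C)>0$, as is the case when $\sigma(\bb)<0$, then $\Hom_A(\Cok(f),M)$ is one-dimensional. Thus $\dim\M(C)=1-\sigma(\bb)$, and the fiber of $\Gamma(H,C)$ over $f$ is finite, with one point for each isomorphism class of such $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only finitely many components contain a quotient of $P_0$. For those that are not attached, the image of $\Gamma(H,C)$ is a proper closed subset of $H$.

(2) Every irreducible component of the general fiber has the dimension \eqref{dim-eq}, and meets the dense open set where $P_0/U$ is stable. The stable points of the fiber form finitely many disjoint closed sets, namely the bijective images of the spaces $\PP\Hom_A(\Cok(f),M)$. These sets are therefore the irreducible components of the fiber. With $e=\dim\Hom_A(\Cok(f),M)$, formula \eqref{dim-eq} reads $e-1=\sigma(\bb)+\dim\M(C)-1$.

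(3) Let $C'$ be the closure of the set of modules isomorphic to $N^{e}$, with $N\in C$ stable. Then $\dim C'-\dim\GL(e\bb)=\dim\M(C)-e^2$. By \eqref{top-eq}, $\Gamma(H,C')\to H$ is onto. So \eqref{dim-eq} gives
\[
\dim\M(C)\geq e^2-e\sigma(\bb)=e\dim\M(C),
\]
and $e=1$.
\end{proof}

\begin{lemma}\label{mult-lemma}
Let $C\subseteq\module(A,\bb)$ be attached to $H$, and let $\lambda\geq1$. In the part of $\Gamma(H,C)$ lying over $H^\theta$, the condition
\begin{equation}\label{mult-eq}
\lambda[P_0/U]\leq[T(f)]
\end{equation}
defines a closed subset. The formation of this subset commutes with algebraically closed extensions of $k$.
\end{lemma}

\begin{proof}
The condition holds if and only if there are a dimension vector $\mathbf c$ with $\theta(\mathbf c)=0$, a submodule $U'\supseteq f(P_1)$ with $\ddim P_0/U'=\mathbf c$, and a point $\xi\in\M(A,\mathbf c-\lambda\bb)$ such that $[P_0/U']=\lambda[P_0/U]+\xi$. Here $P_0/U$ and $P_0/U'$ are automatically semi-stable. This is a closed condition on $(f,U,U',\xi)$, and $(U',\xi)$ runs over a projective variety.
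\end{proof}

When $H^\theta\neq\emptyset$, let $\lambda(H,C)\geq 1$ be the largest $\lambda$ for which \eqref{mult-eq} holds at all points over $H^\theta$. Suppose that $\sigma(\bb)<0$. Then $\Gamma(H,C)\to H$ is generically finite. Hence, for general $f$, each quotient $M\in C$ of $\Cok(f)$ occurs in $[T(f)]$ with multiplicity exactly $\lambda(H,C)$.

\subsection{Virtually tame weights}

\begin{definition}
The weight $\theta$ is \emph{virtually tame} if $H^\theta\neq\emptyset$ for some presentation space $H$ whose weight is a positive integer multiple of $\theta$.
\end{definition}

\begin{proposition}\label{tame-prop}
If $\theta$ is virtually tame, then $\M(C)$ is a point or $\PP^1$ for every stable irreducible component $C$.
\end{proposition}

\begin{proof}
Let $H$ be as in the definition, put $X=\M(C)$, and assume that $\dim X>0$. For $f\in H$, the function $c_f(N)=\det\Hom_A(f,N)$ is a semi-invariant on $C$ with the weight of $H$. By Theorem \ref{fei-thm} and quasi-compactness, we may replace $H$ by some $H_m$ so that the $c_f$ have no common semi-stable zero. They are then sections of an ample line bundle $\mathcal L$ on $X$. Let $\Lambda$ be their span.

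For general $f$, the zero set of $c_f$ is non-empty and of pure codimension one, and it contains no irreducible component of $X\setminus\M(C)^s$. So it contains a stable point, which is a quotient of $\Cok(f)$. Thus $C$ is attached to $H$, and Lemma \ref{attached-lemma} gives $\dim X=1$. It follows that, for general $f$, the zeros of $c_f$ are smooth points $[N_1],\ldots,[N_s]$ of $X$, where $s\geq1$ and the $N_i$ are stable. By the same lemma, $\Hom_A(f,N_i)$ has corank one.

Let $q_i:P_0\to N_i$ span the kernel of $\Hom_A(f,N_i)$, and let $\xi_i$ be a non-zero linear form vanishing on its image. The derivative of $f\mapsto c_f$ in a direction $h\in H$ is an element of $\Lambda$. Its value at $N_i$ is $\xi_i(q_ih)$, up to a non-zero factor independent of $h$. By \eqref{top-eq}, the map $(q_i):P_0\to\bigoplus N_i$ is onto. As $P_1$ is projective, the $s$ values $\xi_i(q_ih)$ can be prescribed freely.

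This has two consequences. First, evaluation at the $N_i$ maps $\Lambda$ onto $k^s$ and kills $c_f$, so $\dim\Lambda\geq s+1$. Second, the zero scheme of $(f,[N])\mapsto c_f(N)$ in $H\times X$ is smooth over a dense open subset of $H$, by generic smoothness. So the zeros of a general $c_f$ are simple, and $\mathcal L$ has degree $s$ on the normalization $\widetilde X$.

A line bundle of degree $s\geq1$ with $s+1$ independent sections exists only in genus zero. Hence $\widetilde X\simeq\PP^1$, and $\Lambda$ is a complete, very ample linear system on $\widetilde X$. The resulting closed embedding of $\widetilde X$ factors through $X$, so $X\simeq\widetilde X$.
\end{proof}

\subsection{Passing to multiples}
The next lemma relates a general element of $H_m$ to the direct powers $f\otimes1$. Its proof is the argument of \cite[Proposition A.2]{KS}, applied to a Heisenberg group.

\begin{lemma}\label{fixed-lemma}
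Let $P$ be a module, and let $\Gamma\subseteq H_m\times\Gr(P\otimes k^m)$ be a closed $\GL_m$-invariant subset whose general fiber over $H_m$ has $g\geq1$ points. Assume that $g=1$, or that $m$ is a power of a prime $p>g$. Then for every $f\in H$ there is a submodule $U\subseteq P$ with $(f\otimes1,U\otimes k^m)\in\Gamma$.
\end{lemma}

\begin{proof}
Take the matrix $\operatorname{diag}(1,\zeta,\ldots,\zeta^{m-1})$, with $\zeta$ a primitive $m$-th root of unity, and the matrix of the cyclic shift. They generate $\Mat_m$ as an algebra, and their images generate a subgroup $G\simeq(\mathbb Z/m)^2$ of $\operatorname{PGL}_m$. The general fiber of $\Gamma$ defines a $G$-equivariant rational map from $H_m$ to the projective variety $S^g\Gr(P\otimes k^m)$. Its value at any point is a cycle supported on the fiber of $\Gamma$ over that point.

Since $G$ is abelian and fixes $f\otimes1$, there is a complete flag of $G$-invariant affine subspaces of $H_m$ ending in $\{f\otimes1\}$. A rational map from a smooth variety to a projective variety is defined in codimension one. So we can restrict our map to each member of the flag in turn, keeping the equivariance and the support condition. We arrive at a $G$-invariant cycle of degree $g$ in the fiber over $f\otimes1$. By the assumption on $g$, the group $G$ fixes each of its points. Such a point is a submodule invariant under $\Mat_m$, so it has the form $U\otimes k^m$.
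\end{proof}

\begin{proposition}\label{sigma-prop}
Assume that $\theta$ is not virtually tame. Then there is a presentation space $H$, whose weight is a positive multiple of $\theta-\mu\rho$ for a rational number $\mu>0$, such that $H^\theta\neq\emptyset$ and $T(f)\neq0$ for all $m\geq1$ and all $f\in H_m^\theta$.
\end{proposition}

\begin{proof}
Let $H'=\Hom_A(P_1',P_0')$ have weight $\theta$. By \eqref{dual-eq}, no $h\in H'_a$ has $K(h)\in\F_\theta$. The set of dimension vectors of submodules of $K(h)$ is the same for all general $h\in H'_a$. For such $h$, put
\[
\mu_a=\max\{\theta(L)/\rho(L)\mid 0\neq L\subseteq K(h)\}>0 .
\]
The submodules attaining this maximum are closed under sums, and the largest one is the only submodule with its dimension vector. By Lemma \ref{fixed-lemma} with $g=1$, this dimension vector is $a$ times that of a submodule of $\nu P_1'$. So the $\mu_a$ take finitely many values. Let $\mu=\mu_a$ be the least of them.

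Replace $H'$ by $H'_a$, which has weight $\eta=a\theta$. The condition $K(h)\in\F_{\theta-\mu\rho}$ is open and is preserved by direct sums. Together with the minimality of $\mu$, this shows that the maximum above equals $\mu$ for general $h\in H'_m$, for every $m$. By \eqref{dual-eq}, there is a presentation space $H$ with $H^\theta\neq\emptyset$ whose weight $\sigma$ is a positive multiple of $\theta-\mu\rho$.

Suppose that $T(f)=0$ for some $f\in H_m^\theta$. Then $\theta$ is positive on all non-zero quotients of $\Cok(f)$. So $\Cok(f)\in\T_{e\eta-\rho}$ for a large integer $e$. The space
\[
H''=\Hom_A\bigl((P_1')^{e}\oplus A,\ (P_0')^{e}\bigr)
\]
has weight $e\eta-\rho$. By \eqref{dual-eq}, there is an integer $c$ such that $K(h'')\in\F_\sigma$ for some $h''\in H''_c$.

For general $h\in H'_{ec}$, the module $K(h)$ lies in $\F_\sigma$ and has a non-zero submodule on which $\sigma$ vanishes. So it has a $\sigma$-stable submodule $L$, and $\theta(L)=\mu\rho(L)>0$. We apply the dual of Lemma \ref{attached-lemma}, with $\sigma$ as the stability weight. It shows that $L$ lies in a $\sigma$-stable component $C$ such that every $K(h)$, $h\in H'_{ec}$, has a submodule in $C$, and that
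\[
\dim\M(C)^{ss}_\sigma=1+ec\,\eta(L)>0 .
\]
Every $h''\in H''_c$ restricts to an element $h\in H'_{ec}$, and $K(h)\subseteq K(h'')$. So every $K(h'')$ also has a submodule in $C$. The same lemma, applied to $H''_c$, now gives
\[
\dim\M(C)^{ss}_\sigma=1+ec\,\eta(L)-c\rho(L).
\]
This is a contradiction.
\end{proof}

We can now construct the module of Theorem \ref{local-thm}.

\begin{proposition}\label{M-prop}
Assume that $\theta$ is not virtually tame. Then there are a presentation space $H$ of some weight $\sigma$, an element $f\in H^\theta$, and a stable quotient $M$ of $\Cok(f)$ with the following properties, where $\lambda$ is the multiplicity of $M$ in $[T(f)]$:
\begin{enumerate}
\item $\dim\Hom_A(\Cok(f),M)=1$, and $r:=1-\sigma(M)\geq2$;
\item for infinitely many $m$, there is a stable component $W_m$ containing $M^{\oplus m}$ and attached to $H_m$, with $\dim\M(W_m)=1+(r-1)m^2$ and $\lambda(H_m,W_m)=\lambda$.
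\end{enumerate}
\end{proposition}

\begin{proof}
Start with the space $H=\Hom_A(P_1,P_0)$ of Proposition \ref{sigma-prop}. There is a number $u>0$ such that $\sigma(\bb)=-u\rho(\bb)$ whenever $\theta(\bb)=0$. Every $H_m$ has an attached component. For any such component $C\subseteq\module(A,\bb)$, Lemma \ref{attached-lemma} gives
\[
1+mu\rho(\bb)=\dim\M(C)\leq|Q_1|\,\rho(\bb)^2 .
\]
So $\rho(\bb)>mu/|Q_1|$. By \eqref{top-eq}, the cokernel of a general element of $H_m$ has fewer than $|Q_1|\rho(P_0)/u$ stable quotients up to isomorphism. Fix a prime $p$ larger than this bound, which does not depend on $m$.

Let $\mathcal C_j$ be the finite set of components attached to $H_{p^j}$. Take $C'\in\mathcal C_{i+j}$ and a general $f\in H_{p^j}$. Lemma \ref{fixed-lemma}, applied to $\Gamma(H_{p^{i+j}},C')$, gives
\begin{equation}\label{descend-eq}
\text{a non-zero semi-stable quotient $N$ of $\Cok(f)$ with $N^{\oplus p^i}\in C'$.}
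\end{equation}
Every stable quotient of $N$ lies in a member of $\mathcal C_j$.

Let $\beta_j$ be the minimum of $\rho(\bb)/p^j$ over the dimension vectors $\bb$ of the members of $\mathcal C_j$. By \eqref{descend-eq}, the $\beta_j$ form a non-decreasing sequence of integers. They are bounded by $\rho(P_0)$. After replacing $H$ by some $H_{p^j}$, we may assume that the sequence is constant.

Call the members of $\mathcal C_j$ that attain $\beta_j$ \emph{minimal}. If $C'$ in \eqref{descend-eq} is minimal, then $N$ has the same dimension as each of its stable quotients. So $N$ is stable and lies in a minimal $C\in\mathcal C_j$. The inequality \eqref{mult-eq} at the point given by $f\otimes1$ and $N^{\oplus p^i}$ shows that $N$ has multiplicity at least $\lambda(H_{p^{i+j}},C')$ in $[T(f)]$. Since $f$ is general, this multiplicity is $\lambda(H_{p^j},C)$. Hence the positive integers
\[
\lambda_j=\max\{\lambda(H_{p^j},C)\mid C\in\mathcal C_j\text{ minimal}\}
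\]
form a non-increasing sequence. Replacing $H$ once more, we may assume that they all equal some $\lambda$.

Now fix a general $f\in H$. For each $m=p^j$, choose a minimal $W_m\in\mathcal C_j$ with $\lambda(H_m,W_m)=\lambda$. We have just seen that $M^{\oplus m}\in W_m$ for a stable quotient $M$ of $\Cok(f)$ whose multiplicity in $[T(f)]$ is at least $\lambda$ and at most $\lambda_0=\lambda$. There are finitely many stable quotients, so one $M$ serves for infinitely many $m$. Lemma \ref{attached-lemma}(3) gives (1), as well as $\dim\M(W_m)=1-m^2\sigma(M)$.
\end{proof}

\section{The local structure of the moduli spaces}\label{local-sec}

\subsection{Infinitesimal neighborhoods}
Let $\KK=\bigcup_N k((t^{1/N}))$ be the algebraically closed field of Puiseux series, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. For a point $y$ of a $k$-variety $Y$, let $Y\langle y\rangle\subseteq Y(\KK)$ be the set of $\mathcal O$-points reducing to $y$. By Hensel's lemma, \'etale morphisms induce bijections of these sets. If $Y$ is irreducible, then $Y\langle y\rangle$ meets every non-empty open $k$-subvariety, as one sees by taking a curve through $y$.

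\begin{lemma}\label{etale-lemma}
Let $\phi:Y\to Z$ be a morphism of varieties, with $Z$ normal and irreducible, and let $z=\phi(y)$. Assume that $Y\langle y\rangle\to Z\langle z\rangle$ is injective. If this map is also surjective, or if $\dim_yY\geq\dim Z$, then $\phi$ is \'etale at $y$.
\end{lemma}

\begin{proof}
By injectivity, the fiber over $z$ contains no curve through $y$. After passing to \'etale neighborhoods, we may therefore assume that $\phi$ is finite, that $\phi^{-1}(z)=\{y\}$, and that all irreducible components of $Y$ contain $y$. Then $Y\langle y\rangle$ is the full preimage of $Z\langle z\rangle$.

Under either hypothesis, some component $Y_0$ maps onto $Z$. Its degree is one, since otherwise a point of $Z\langle z\rangle$ in a suitable open set would have several preimages. As $Z$ is normal, $Y_0\simeq Z$. Injectivity now gives $Y\langle y\rangle=Y_0\langle y\rangle$, and so $Y=Y_0$.
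\end{proof}

Let $B$ be a $k$-algebra given by finitely many generators and by relations without constant terms. Write $\mathbf 0$ for the one-dimensional module on which the generators act as zero, and $Y_n$ for the variety of $n$-dimensional $B$-modules. Call a $B\otimes\KK$-module \emph{small} if, in some basis, the generators act by matrices with entries in $\mathfrak m$. Submodules and quotients of small modules are small.

\begin{lemma}\label{small-lemma}
The set $(Y_n\git\GL_n)\langle0\rangle$ consists of the isomorphism classes of small semi-simple $B\otimes\KK$-modules of dimension $n$.
\end{lemma}

\begin{proof}
The ring of invariants is generated by the traces of finitely many non-empty words in the generators \cite{LP}. On a small module, these traces lie in $\mathfrak m$. Conversely, suppose that they lie in $\mathfrak m$ on a semi-simple module. Divide the matrices by $t^\epsilon$, with a rational $\epsilon>0$ so small that these traces remain in $\mathcal O$. The new matrices are defined over some $k((t^{1/N}))$, and they generate a $k[[t^{1/N}]]$-algebra on which the trace takes integral values. This algebra spans a semi-simple algebra, whose trace form is non-degenerate. So it is a finitely generated $k[[t^{1/N}]]$-module, and it preserves a lattice. In a basis of this lattice, the original matrices have entries in $\mathfrak m$.
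\end{proof}

\subsection{A slice}
Take $H=\Hom_A(P_1,P_0)$, $\sigma$, $f$, $M$, $r$, $\lambda$ and $W_m$ as in Proposition \ref{M-prop}, and put $\bb=\ddim M$. Let the surjection $q:P_0\to M$ span the kernel of $\Hom_A(f,M)$. Choose:
\begin{itemize}
\item a complement $E$ in $\module(Q,\bb)$ to the tangent space at $M$ of the orbit of $M$;
\item a complement $Z$ to $kq$ in $\Hom_A(P_0,M)$;
\item $h_1,\ldots,h_r\in H$ such that the $qh_i$ form a basis of a complement to $Zf$ in $\Hom_A(P_1,M)$.
\end{itemize}
The last choice is possible because $Zf$ has codimension $1-\sigma(M)=r$ and $P_1$ is projective. For a module $X$ over $F=k\langle x_1,\ldots,x_r\rangle$, put
\[
f_X=f\otimes1+\textstyle\sum_ih_i\otimes x_i\ :\ P_1\otimes X\longrightarrow P_0\otimes X .
\]

Write $P_0$ and $P_1$ as direct sums of modules $Ae_i$. A homomorphism from either of them to a module $N$ is then a list of vectors in the spaces $N(i)$. For a vector space $V$, consider the triples
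\[
(\eta,z,x)\in(E\oplus Z\oplus k^r)\otimes\End(V)
\]
that satisfy two requirements. First, the representation $N_V=M\otimes1+\eta$ of $Q$, on the spaces $M(i)\otimes V$, satisfies the relations of $A$. Then $z$ defines a homomorphism $q_V=q\otimes1+z:P_0\otimes V\to N_V$, and $x$ defines an $F$-module $V|_F$. Second, we require that
\begin{equation}\label{slice-eq}
q_V\circ f_{V|_F}=0 .
\end{equation}
After choosing bases of $E$ and $Z$, a triple is a list of endomorphisms of $V$. Both requirements are non-commutative polynomial equations in these endomorphisms, without constant terms and independent of $V$. So the triples are the modules over a finitely generated algebra $B$, which receives a homomorphism from $F$. As above, let $Y_n$ be its variety of $n$-dimensional modules. Restriction to $F$ induces morphisms
\[
\res:Y_n\git\GL_n\longrightarrow\V_{r,n}.
\]

\begin{lemma}\label{slice-lemma}
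The rule $V\mapsto[N_V]$ defines a morphism $\Phi$ from a neighborhood of $0$ in $Y_n\git\GL_n$ to $\M(A,n\bb)$. It sends $0$ to $n[M]$ and is \'etale at $0$.
\end{lemma}

\begin{proof}
The stabilizer of $M^{\oplus n}=M\otimes1$ is $\GL_n$, and $E\otimes\Mat_n$ is a complement to the tangent space of its orbit. So the action map
\[
\GL(n\bb)\times^{\GL_n}(M\otimes1+E\otimes\Mat_n)\longrightarrow\module(Q,n\bb)
\]
is \'etale at the base point. This remains true after imposing the relations of $A$ on both sides. At the origin, the derivative of the left side of \eqref{slice-eq} with respect to $(z,x)$ is
\[
(z,x)\longmapsto z\circ(f\otimes 1)+\textstyle\sum_i qh_i\otimes x_i .
\]
By our choices, it is a bijection onto $\Hom_A(P_1,M)\otimes\Mat_n$. Hence
\[
\GL(n\bb)\times^{\GL_n}Y_n\longrightarrow\module(A,n\bb)
\]
is \'etale at the base point. It induces an isomorphism of stabilizers there. The orbit of the base point is closed, and that of $M^{\oplus n}$ is closed in the semi-stable locus. Luna's fundamental lemma \cite{Luna} (see \cite[Theorem 5.1]{Alp}) says that, under these conditions, the induced map of good quotients is \'etale at the image of the base point.
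\end{proof}

It remains to show that $\res$ is \'etale at $0$. The idea is to recover a $B$-module from its restriction $X$ to $F$ by looking at the composition factors of $T(f_X)$.

\begin{proof}[Proof of Theorem \ref{local-thm}]
By Proposition \ref{tame-prop}, $\theta$ is not virtually tame, so the constructions above apply.

Let $\Ss_B$ and $\Ss_F$ be the free commutative monoids on the small simple modules over $B\otimes\KK$ and $F\otimes\KK$, graded by dimension. By Lemma \ref{small-lemma}, their parts of degree $n$ are $(Y_n\git\GL_n)\langle0\rangle$ and $\V_{r,n}\langle0\rangle$.

As the moduli spaces are projective, every class of semi-stable $A\otimes\KK$-modules has a reduction, which is a class of semi-stable $A$-modules. Reduction is additive. Let $\Ss_A$ be the free commutative monoid on the stable $A\otimes\KK$-modules whose reduction is a multiple of $[M]$. It is graded, with $\M(A,n\bb)\langle n[M]\rangle$ as its part of degree $n$. By Lemma \ref{slice-lemma}, $\Phi:\Ss_B\to\Ss_A$ is an isomorphism of graded monoids. In particular, $N_V$ is stable when $V$ is small and simple. We will show that the homomorphism $\res:\Ss_B\to\Ss_F$ is an isomorphism too.

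\smallskip
\emph{Step 1: a map $\Psi:\Ss_F\to\Ss_A$.}
Let $X$ be a small $F\otimes\KK$-module of dimension $n$. In a suitable basis, $f_X$ reduces to $f\otimes1\in H_n^\theta$, so $\Cok(f_X)\in\T_\theta$. Let $\Psi(X)\in\Ss_A$ be the sum of those stable composition factors of $T(f_X)$ that belong to $\Ss_A$, counted with multiplicity. The module $T(f_X)$ is given by a $\KK$-point of $\Gr(P_0\otimes k^n)$. The reduction of this point gives a semi-stable quotient of $\Cok(f)^{\oplus n}$, in which $M$ has multiplicity at most $\lambda n$. Therefore
\begin{equation}\label{deg-eq}
\deg\Psi(X)\leq\lambda\dim X,\qquad\text{and}\qquad\Psi(\mathbf 0)=\lambda[M].
\end{equation}

The map $\Psi$ is additive on direct sums, so it defines a homomorphism $\Ss_F\to\Ss_A$. The functor $X\mapsto\Cok(f_X)$ is right exact. By \eqref{subadd-eq}, $\Psi(X)$ is at most the value of $\Psi$ on the direct sum of the composition factors of $X$.

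Now let $V\in\Ss_B$. The map $q_V$ is onto, because its reduction $q\otimes1$ is. By \eqref{slice-eq}, $N_V$ is a semi-stable quotient of $\Cok(f_{V|_F})$. Hence
\begin{equation}\label{chain-eq}
\Phi(V)\leq\Psi(V|_F)\leq\Psi(\res V).
\end{equation}

\smallskip
\emph{Step 2: the components $W_m$.}
Let $m$ be as in Proposition \ref{M-prop}(2), and let $D_m=\Phi^{-1}(\M(W_m))$ with its reduced structure. It contains $0$, and Lemma \ref{slice-lemma} gives
\[
\dim_0D_m=1+(r-1)m^2=\dim\V_{r,m}.
\]
Let $V\in D_m\langle0\rangle$. Then $N_V$ is a direct sum of stable modules whose class lies in $\M(W_m)$, so $N_V$ lies in $W_m$. Since $\lambda(H_m,W_m)=\lambda$, Lemma \ref{mult-lemma} improves \eqref{chain-eq} to $\lambda\Phi(V)\leq\Psi(\res V)$. The left side has degree $\lambda m$. By \eqref{deg-eq}, we must have
\begin{equation}\label{key-eq}
\lambda\Phi(V)=\Psi(\res V)\qquad\text{for all }V\in D_m\langle0\rangle .
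\end{equation}
So $\res$ is injective on $D_m\langle0\rangle$. By Lemma \ref{etale-lemma}, $\res:D_m\to\V_{r,m}$ is \'etale at $0$. In particular, it maps $D_m\langle0\rangle$ onto $\V_{r,m}\langle0\rangle$.

\smallskip
\emph{Step 3: all dimensions.}
Let $X\in\Ss_F$ be simple of dimension $n$, and choose $m\geq n$ as in Step 2. There is $V\in D_m\langle0\rangle$ with $\res V=X+(m-n)\mathbf 0$. By \eqref{key-eq} and \eqref{deg-eq},
\[
\lambda\Phi(V)=\Psi(X)+(m-n)\lambda[M].
\]
Since $\Phi$ is an isomorphism and $\Phi(\mathbf 0)=[M]$, we can write $V=V_X+(m-n)\mathbf 0$. Cancelling, we get
\[
\res V_X=X\qquad\text{and}\qquad\Psi(X)=\lambda\Phi(V_X).
\]
The first equality shows that $V_X$ is simple.

Conversely, let $V\in\Ss_B$ be simple, and write $\res V=\sum X_i$ with the $X_i$ simple. By \eqref{chain-eq}, $\Phi(V)\leq\lambda\sum\Phi(V_{X_i})$, so $V=V_{X_i}$ for some $i$. Thus $\res$ is a bijection between the free generators of $\Ss_B$ and of $\Ss_F$, and it is an isomorphism.

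\smallskip
\emph{Step 4: conclusion.}
By Lemma \ref{etale-lemma}, $\res:Y_n\git\GL_n\to\V_{r,n}$ is \'etale at $0$ for every $n$. Together with Lemma \ref{slice-lemma}, this gives the required \'etale equivalence. In particular, $\M(A,n\bb)$ is normal at $n[M]$. So this point lies on a unique irreducible component, of dimension $1+(r-1)n^2$. This component is $\M(C_n)$ for some irreducible component $C_n\subseteq\module(A,n\bb)$.

Multiplying the matrices of a simple $n$-dimensional $F$-module by $t$ gives a small simple module $X$. Then $\Phi(V_X)$ is a stable $\KK$-point reducing to $n[M]$, so it lies on $\M(C_n)$. Hence $C_n$ is $\theta$-stable.
\end{proof}

\section{Smoothness and representation type}\label{appl-sec}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Condition (3) implies the other five. If (3) fails for some component, consider the component $C_4$ of Theorem \ref{local-thm}. Its moduli space has dimension at least $17$, so (1) and (2) fail. By Lemma \ref{sing-lemma}, (4), (5) and (6) fail as well.
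\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp-prop}]
Assume (2), and suppose that some $\theta$-stable component has a moduli space other than a point or $\PP^1$. Take $r$ as in Theorem \ref{local-thm}, and choose $n$ such that $\mathcal P$ fails at some point of $\V_{r,n}$. By scaling, it fails somewhere in every neighborhood of $0$. So it fails at a point of $\M(C_n)$. This proves (1).

Now suppose that, for some $r\geq2$, all points of all the $\V_{r,n}$ have $\mathcal P$. Let $A$ be the path algebra of the quiver with $r+1$ arrows from $1$ to $2$, and let $\theta=(1,-1)$. The $\theta$-stable components are the spaces $\module(A,(n,n))$. At a direct sum of stable modules of dimension vectors $(n_i,n_i)$, the local quiver of \cite{AL} has $\delta_{ij}+(r-1)n_in_j$ arrows from $i$ to $j$. This is one of the local quivers of Section \ref{matrix-sec}, with the same dimension vector. So every point of $\M(A,(n,n))$ is \'etale equivalent to a point of $\V_{r,n}$, and has $\mathcal P$. But $\M(A,(1,1))=\PP^r$, so (1) fails.
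\end{proof}

\begin{proof}[Proof of Proposition \ref{type-prop}]
(1) Let $A$ be tame, and let $C\subseteq\module(A,\dd)$ be an indecomposable irreducible component. By the definition of tameness, there is a morphism from an open subset of the affine line to $C$ such that the orbits meeting its image are dense in $C$. So $k(C)^{\GL(\dd)}$ embeds into $k(x)$, and by L\"uroth's theorem it is isomorphic to $k$ or $k(x)$. Stable components are indecomposable, so the conditions of Theorem \ref{main-thm} follow from this property. Finally, a strongly simply connected algebra satisfying Theorem \ref{main-thm}(4) for all $\theta$ is tame, by \cite[Proposition 1.2]{Chi}.

(2) Let $Q$ have two arrows $a,b:1\to2$, three loops $x_i$ at $1$, and three loops $y_i$ at $2$. Define $A$ by the relations
\[
x_ix_j=0,\qquad y_iy_j=0,\qquad y_ia=ax_i,\qquad y_ib=-bx_i\qquad(1\leq i,j\leq3).
\]
Let $N$ be stable for some weight, and let $N'$ be obtained from $N$ by changing the sign of $b$. Then $N'$ is stable for the same weight, and $(x_i,y_i)$ is a homomorphism $N\to N'$. It is not invertible, so it is zero. Hence the stable $A$-modules are the stable modules over the Kronecker algebra generated by $a$ and $b$, and the two algebras have the same moduli spaces. Those of the Kronecker algebra are projective spaces \cite{Dom}, of dimension at most one when they contain a stable point.

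On the other hand, let $\phi_1,\phi_2,\phi_3:V\to V'$ be a representation of the quiver with three parallel arrows. Define an $A$-module with $V\oplus V'$ at both vertices by
\[
a=1,\qquad b=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad x_i=y_i=\begin{pmatrix}0&0\\ \phi_i&0\end{pmatrix}.
\]
A homomorphism between two such modules is a single linear map that preserves the eigenspaces of $b$ and commutes with the $\phi_i$. So we have an exact, fully faithful functor from the representations of a wild quiver to $A$-modules. Therefore $A$ is strictly wild.
\end{proof}

\end{document}
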